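\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\Prob}{\mathbb P}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Av}{\operatorname{Av}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Ibin}{\mathtt I_{\mathrm{bin}}}
\newcommand{\Ilead}{\mathtt I_{\mathrm{leader}}}
\newcommand{\Sk}{\mathfrak S}
\newcommand{\Ps}{\mathsf P_{\!*}}

\title{The Parisi Constant and the Limits of Local Coordination}
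\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Players on a finite graph must each output a fair sign, using only nearby randomness, and wish to agree with their neighbors. Hutchcroft, Rospuskova and Tamuz, and then Peretz and Kraizberg, compared arbitrary protocols with leader protocols when almost perfect coordination is possible.

We find the exact asymptotic comparison for strongly non-amenable networks. If no leader profile has average edge correlation above $\alpha$, then no binary profile has average edge correlation above
\[
(\Ps+o(1))\sqrt{2\alpha}\qquad(\alpha\to0),
\]
where $\Ps=0.7631\ldots$ is the ground state energy of the Sherrington--Kirkpatrick spin glass. This holds for every graph and every information structure, with no symmetry or randomness assumed. Known algorithms, together with a recent theorem on the Parisi minimizer, show that the constant is optimal. In particular, we obtain the asymptotic value of the coordination problem on all regular graphs of large degree and girth.

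We also show that the amenability theorem does not need independent sources. If each output is independent of the outputs beyond distance $r$, and the cost is $\varepsilon$, then some leader profile of radius $R$ has cost $O(\varepsilon\log(1/\varepsilon)+R^{-1}\log b_r)$, where $b_r$ is the largest size of an $r$-ball. This covers quantum protocols and finitely dependent processes.
\end{abstract}

\section{Introduction}

Suppose that every vertex of a network has to announce a fair random sign, and may consult only the randomness generated within distance $r$. The aim is to make neighbors agree as often as possible. The simplest protocol splits the network into communities and lets each community copy the coin of a leader. The cost of the best such protocol, $\Ilead$, is a purely geometric quantity, which measures how far the network is from being amenable. The cost of the best protocol of any kind is denoted by $\Ibin$. Both are normalized so that perfect agreement costs $0$ and independent outputs cost $1$.

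Hutchcroft, Rospuskova and Tamuz~\cite{HRT} (HRT) proved that $\Ilead\le\sqrt{8\Ibin}$, and asked whether leaders are always optimal. Peretz and Kraizberg~\cite{PK} improved the bound to $\Ilead\le2h(\Ibin/2)$, with $h$ the binary entropy, and showed that no linear bound holds. Behind both papers is the question of how much local computation can achieve beyond what the geometry already provides.

These theorems leave two parts of that question untouched. First, they are informative only when coordination is nearly perfect: the entropy bound says nothing once $\Ibin\ge0.23$. On a typical sparse network of large degree both costs are close to $1$, and the issue is how far below $1$ they can be. Second, the proofs use the independent classical sources from which the outputs are computed, and so do not show that locality alone is the obstacle. We address both points.

Our main theorem states that, uniformly over all graphs and all patterns of access to the sources,
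\begin{equation}\label{eq:intro}
1-\Ibin\le(\Ps+o(1))\sqrt{2(1-\Ilead)}\qquad\text{as }\Ilead\to1 .
\end{equation}
Here $\Ps=0.7631\ldots$ is the Parisi constant. For real-valued outputs we prove the same inequality with $1$ in place of $\Ps+o(1)$. Both constants are attained asymptotically on $d$-regular graphs of large girth. On these graphs leaders achieve correlation at most $2/d$, while the best binary protocol of large radius achieves $(2\Ps+o(1))/\sqrt d$.

\paragraph{What was known.}
For regular graphs in which \emph{every} possible community has a large boundary, the entropy inequality of Cs\'oka, Harangi and Vir\'ag~\cite{CHV} gives a bound of the same order, with the constant $\sqrt{\ln2}=0.8325\ldots$ and with the worst local expansion in place of $\Ilead$. The constant $\Ps$ was known for anonymous protocols on graphs of large girth. If all players use the same rule, the rule can be run on a random regular graph, whose minimum bisection was found by Dembo, Montanari and Sen~\cite{DMS}. El Alaoui, Montanari and Sellke~\cite{EMS} constructed matching local rules, under an assumption on the Parisi minimizer that has since been proved by Chen~\cite{Chen}. In the model of HRT, however, the players know the network and each has her own strategy. The network may have short cycles, unequal degrees and a tiny bisection. Our proof of \eqref{eq:intro} makes no comparison with a random graph.

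\paragraph{Prices and martingales.}
The proof begins by turning the optimality of the best leader profile into a price for each player, through convex duality. We then reveal the sources continuously, so that each output becomes a martingale. The prices bound the total correlation by a sum of one-player terms. In each term a player tries to correlate her sign with a Brownian motion whose clock is the average progress of her neighbors. If all players progress at the same speed, the value of this problem is bounded by the Parisi functional. The main difficulty is that speeds and prices vary from player to player, and a slow player does gain from having fast neighbors. A concavity property of the Parisi equation lets us bound each gain by a linear expression, and these expressions sum to at most zero over the two ends of every edge.

\paragraph{Coordination without independent sources.}
Our second theorem concerns the regime of low cost. We allow an arbitrary joint law of the outputs, provided that each output is a fair sign independent of the outputs at distance greater than $r$. We prove that cost $\varepsilon$ forces
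\[
\Ilead(G,R)=O\Bigl(\varepsilon\log\frac1\varepsilon+\frac{\log b_r}{R}\Bigr)\qquad\text{for every }R,
\]
where $b_r$ is the largest size of a ball of radius $r$. Thus the bound of~\cite{PK} survives, at a larger radius, whatever mechanism produces the outputs. Since there are no sources to reveal, we instead resample the outputs locally and record where the information about a given output is destroyed.

\paragraph{Sources of the ideas.}
Building leaders from measures of influence is the strategy of~\cite{HRT,PK}, and revealing sources one at a time appears in~\cite{CHV}. Our rounding is an exponential-clock coupling of the kind studied in~\cite{KT,AS}, and the lower bound we use for it is a form of the Poisson matching lemma~\cite{LA}. The one-player estimate adapts the stochastic control representation of the Parisi equation~\cite{JT,AC}. That such control problems govern the limits of algorithms for spin glasses is the theme of~\cite{EMS21,HS}. The concavity we need is due to Chen, Issa and Mourrat~\cite{CIM}, who used it for multi-species spin glasses, and it is related to a monotonicity theorem of Panchenko~\cite{Pan}. We include a proof of the version used here.

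\section{The model}

We use the notation of~\cite{PK}. Let $G=(N,E)$ be a finite simple graph with at least one edge. An \emph{information skeleton} $\Sk=(N,K,B)$ consists of a set of sources $K=\{1,\dots,k\}$ and a nonempty set $B(v)\subseteq K$ for each player $v$. A \emph{profile} consists of independent random variables $(Z_j)_{j\in K}$ and outputs $(X_v)_{v\in N}$, where $X_v$ has mean zero and variance one and is measurable with respect to $(Z_j)_{j\in B(v)}$. Its cost is
\begin{equation}\label{eq:cost}
\frac1{|E|}\sum_{uv\in E}\bigl(1-\Cov(X_u,X_v)\bigr).
\end{equation}
The profile is \emph{binary} if all outputs are signs. In a \emph{leader profile} the sources are fair signs and each $v$ copies one source $\ell(v)\in B(v)$. Its cost is the fraction of edges $uv$ with $\ell(u)\ne\ell(v)$. The infima of the cost over the three classes are
\[
\mathtt I(G,\Sk)\le\Ibin(G,\Sk)\le\Ilead(G,\Sk)\le1 .
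\]
The model of HRT is the case $K=N$ and $B(v)=B_r(v)$, the ball of radius $r$ about $v$. We then write $r$ in place of $\Sk$. The graph is called $(\varepsilon,r)$-amenable if $\Ilead(G,r)\le\varepsilon$.

For our second theorem we drop the sources.

\begin{definition}
A random vector $X\in\{\pm1\}^N$ is \emph{$r$-unpredictable} if $\E[X_v\mid X_u,\ u\notin B_r(v)]=0$ for every $v$. Its cost is given by \eqref{eq:cost}.
\end{definition}

Every binary profile of radius $r$ is $2r$-unpredictable. So is the output of every unbiased $r$-round quantum protocol started from a product state, since regions with disjoint light cones have independent outputs (see~\cite{GKM} for this model). Unbiased finitely dependent processes are further examples, and these need not be local functions of independent sources~\cite{HL}.

Finally we define $\Ps$. Given a nondecreasing step function $\gamma\colon[0,1)\to[0,\infty)$, let $\Lambda_\gamma$ solve
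\begin{equation}\label{eq:parisi}
\partial_s\Lambda+\tfrac12\bigl(\partial_{xx}\Lambda+\gamma(s)(\partial_x\Lambda)^2\bigr)=0,\qquad\Lambda(1,x)=|x|,
\end{equation}
and put
\[
\mathsf P(\gamma)=\Lambda_\gamma(0,0)-\frac12\int_0^1s\gamma(s)\,ds,\qquad\Ps=\inf_\gamma\mathsf P(\gamma).
\]
The functional is continuous in $L^1$, so the infimum is the same over all integrable nondecreasing $\gamma\ge0$. It equals the limiting ground state energy of the Sherrington--Kirkpatrick model~\cite{AC}.

From now on logarithms are natural, and $C$ denotes a universal constant that may change from line to line.

\section{Bounds on coordination}

We start with real-valued outputs, which provide the benchmark.

\begin{proposition}\label{prop:real}
For every graph $G$ and skeleton $\Sk$,
\[
1-\mathtt I(G,\Sk)\le\sqrt{2\bigl(1-\Ilead(G,\Sk)\bigr)}.
\]
\end{proposition}

This is an inequality of Cheeger type, in which the best partition replaces the best single set. On $d$-regular graphs of large girth we have $1-\Ilead\le2/d$, while Gaussian profiles of large radius have correlation arbitrarily close to $2\sqrt{d-1}/d$~\cite{Lyons}. So the constant $2$ cannot be lowered. Our main result gives the factor that is lost when the outputs must be signs.

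\begin{theorem}\label{thm:main}
For every $\eta>0$ there is $\alpha_0>0$ with the following property. If $1-\Ilead(G,\Sk)<\alpha_0$, then every binary profile adapted to $\Sk$ satisfies
\[
\frac1{|E|}\sum_{uv\in E}|\Cov(X_u,X_v)|\le(\Ps+\eta)\sqrt{2\bigl(1-\Ilead(G,\Sk)\bigr)}.
\]
In particular, the right-hand side is an upper bound for $1-\Ibin(G,\Sk)$.
\end{theorem}

Because of the absolute values, the bound also applies when some pairs of neighbors wish to disagree.

\medskip\noindent\textbf{Proof overview.}
Lemma~\ref{lem:prices} supplies the prices. Lemma~\ref{lem:cov} deduces that any local statistics of neighbors are weakly correlated on average, which includes Proposition~\ref{prop:real}. It follows that the clock seen by a typical player is nearly deterministic (Lemma~\ref{lem:clock}). We then apply the Parisi equation to each player separately, with a parameter fitted to her own price and speed (Lemma~\ref{lem:player}), and sum over the players.\hfill$\square$

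\medskip
Theorem~\ref{thm:main} depends on no result about spin glasses. The lower bound in the next statement uses~\cite{EMS} and the recent preprint~\cite{Chen}, in the form quoted in Section~\ref{sec:additional}.

\begin{corollary}\label{cor:girth}
For every $\eta>0$ there are $r_0$ and $d_0$ such that, if $r\ge r_0$, $d\ge d_0$ and $G$ is $d$-regular of girth greater than $2r+3$, then
\[
1-\frac{2\Ps+\eta}{\sqrt d}\le\Ibin(G,r)\le1-\frac{2\Ps-\eta}{\sqrt d}.
\]
Consequently $\Ps$ cannot be replaced by a smaller constant in Theorem~\ref{thm:main}.
\end{corollary}

On such networks, therefore, knowing the whole graph and using individual strategies gives no first-order advantage over a single anonymous rule.

We turn to low cost. Write $b_r=\max_v|B_r(v)|$.

\begin{theorem}\label{thm:dep}
Let $r,R\ge1$ be integers. If $G$ admits an $r$-unpredictable vector of cost $\varepsilon$, then
\[
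\Ilead(G,R)\le C\Bigl(\varepsilon\log\frac{2e}\varepsilon+\frac{\log(1+b_r)}R\Bigr).
\]
\end{theorem}

\noindent\textbf{Proof overview.}
For each player $v$ we run a dynamics that resamples balls of radius $r$, at rates that decay slowly with the distance from $v$. The variance of $X_v$ dissipated at each location defines a measure. This measure is stable under a change of the output and under a change of the rates. A logarithmic potential shows that a fixed fraction of its mass lies near $v$. Coupling these measures produces the leaders.\hfill$\square$

\begin{remark}
Suppose that the degrees are at most $\Delta$. By Theorem~\ref{thm:dep}, an $r$-round quantum protocol of cost $\varepsilon\le1/2$ can be replaced by a classical leader protocol of radius $O(r\log\Delta/\varepsilon)$ and cost $O(\varepsilon\log(1/\varepsilon))$.

The factor $\log(1+b_r)$ cannot be replaced by one of smaller order. Take a cubic expander, let $r$ be its diameter, and give all players the same fair sign. Then $\varepsilon=0$ and $b_r=|N|$, but $\Ilead(G,R)$ is bounded below as long as $R$ is at most a small multiple of $\log|N|$. We do not know whether Theorem~\ref{thm:main} has an analogue for unpredictable vectors.
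\end{remark}

\section{Proof of Theorem~\ref{thm:main}}

Isolated vertices play no role and are deleted. Let $d_v$ be the degree of $v$, let $U_j=\{v:j\in B(v)\}$, and write
\[
\Av(y_v)=\frac1{2|E|}\sum_vd_vy_v .
\]
Fix a number $\alpha>1-\Ilead(G,\Sk)$. At the end we let it decrease to $1-\Ilead(G,\Sk)$.

\paragraph{Step 1 (Prices).}

\begin{lemma}\label{lem:prices}
There are numbers $w_v>0$ with $\sum_vw_v=\alpha|E|$ such that, for every $j$ and every $x\in\R^N$ vanishing outside $U_j$,
\begin{equation}\label{eq:prices}
\sum_{uv\in E}|x_ux_v|\le\sum_v|x_v|\Bigl(w_v\sum_{u\sim v}x_u^2\Bigr)^{1/2}.
\end{equation}
\end{lemma}

\begin{proof}
For $a,b\ge0$ let $J(a,b)=ab/(a+b)$, with $J(0,0)=0$. This function is continuous, concave and homogeneous of degree one. Consider arrays $a_v(j)\ge0$ with $a_v(j)=0$ for $j\notin B(v)$. We claim that
\begin{equation}\label{eq:round}
\sum_j\sum_{uv\in E}J\bigl(a_u(j),a_v(j)\bigr)\le(1-\Ilead)|E|\qquad\text{whenever }\sum_ja_v(j)\le1\text{ for all }v.
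\end{equation}
Take independent standard exponential variables $\xi_j$, and let $v$ follow the source minimizing $\xi_j/a_v(j)$. If $a_v\equiv0$, she follows any available source. When $a_u(j),a_v(j)>0$, the probability that $u$ and $v$ both follow $j$ equals
\[
\Bigl(\sum_{i\in K}\max\Bigl\{\frac{a_u(i)}{a_u(j)},\frac{a_v(i)}{a_v(j)}\Bigr\}\Bigr)^{-1}\ge\Bigl(\frac1{a_u(j)}+\frac1{a_v(j)}\Bigr)^{-1}=J\bigl(a_u(j),a_v(j)\bigr).
\]
No leader profile has more than $(1-\Ilead)|E|$ edges whose ends share a leader, so \eqref{eq:round} follows.

Maximizing the left side of \eqref{eq:round} is a concave program, and the constraints $\sum_ja_v(j)\le1$ hold strictly at $a=0$. By Lagrange duality there are $w_v\ge0$ such that every array, with no bound on its sums, satisfies
\[
\sum_j\sum_{uv\in E}J\bigl(a_u(j),a_v(j)\bigr)+\sum_vw_v\Bigl(1-\sum_ja_v(j)\Bigr)\le(1-\Ilead)|E|.
\]
Taking $a=0$ gives $\sum_vw_v<\alpha|E|$. Taking large multiples of an array that uses a single source gives
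\begin{equation}\label{eq:dual}
\sum_{uv\in E}J(a_u,a_v)\le\sum_vw_va_v\qquad\text{for all }a\ge0\text{ vanishing outside some }U_j.
\end{equation}
Increase the $w_v$ so that they are positive and sum to $\alpha|E|$. This preserves \eqref{eq:dual}.

Now take $x$ as in the statement and arbitrary $g_v>0$, and put $a_v=g_vx_v^2$. On each edge
\[
x_u^2x_v^2=J(a_u,a_v)\Bigl(\frac{x_u^2}{g_v}+\frac{x_v^2}{g_u}\Bigr),\qquad\text{so}\qquad2|x_ux_v|\le J(a_u,a_v)+\frac{x_u^2}{g_v}+\frac{x_v^2}{g_u}.
\]
Summing and using \eqref{eq:dual}, we get
\[
2\sum_{uv\in E}|x_ux_v|\le\sum_v\Bigl(w_vg_vx_v^2+\frac1{g_v}\sum_{u\sim v}x_u^2\Bigr).
\]
The infimum over each $g_v$ gives \eqref{eq:prices}.
\end{proof}

\paragraph{Step 2 (Neighbors are weakly correlated).}

\begin{lemma}\label{lem:cov}
Let $(Z_j)$ be independent. For each $v$ let $\mathfrak F_v$ be a finite family of functions of $(Z_j)_{j\in B(v)}$ with $\sum_{F\in\mathfrak F_v}\Var F\le V$. Let $\kappa_{uv}$ be the maximum of $|\Cov(F,F')|$ over $F\in\mathfrak F_u$ and $F'\in\mathfrak F_v$. Then
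\[
\frac1{|E|}\sum_{uv\in E}\kappa_{uv}\le V\sqrt{2\alpha}.
\]
\end{lemma}

\begin{proof}
Let $\Delta_jF=\E[F\mid Z_1,\dots,Z_j]-\E[F\mid Z_1,\dots,Z_{j-1}]$, and put $x_v^j=(\sum_{F\in\mathfrak F_v}\|\Delta_jF\|_2^2)^{1/2}$. By independence, $x^j$ vanishes outside $U_j$. Orthogonality of martingale differences gives $\sum_j(x_v^j)^2\le V$ and $\kappa_{uv}\le\sum_jx_u^jx_v^j$. Apply \eqref{eq:prices} to each $x^j$, and then the Cauchy--Schwarz inequality, first in $j$ and then in $v$:
\[
\sum_{uv\in E}\kappa_{uv}\le V\sum_v\sqrt{w_vd_v}\le V\sqrt{\alpha|E|\cdot2|E|}.\qedhere
\]
\end{proof}

Taking $\mathfrak F_v=\{X_v\}$ proves Proposition~\ref{prop:real}. For the rest of the section we assume $\alpha<1$ and fix a binary profile.

\paragraph{Step 3 (Revealing the sources continuously).}
The outputs depend on only countably many events from each source, so we may take the $Z_j$ to be real-valued. We may then realize $Z_j$ as a function of $W_j-W_{j-1}$, where $(W_t)_{0\le t\le k}$ is a Brownian motion with filtration $(\mathcal F_t)$. From now on, source $j$ is the whole piece $(W_t-W_{j-1})_{j-1\le t\le j}$. Let $\mathcal G_v$ be the $\sigma$-field generated by the pieces in $B(v)$. It\^o's representation theorem, applied to the concatenation of these pieces, gives
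\[
m_v(t):=\E[X_v\mid\mathcal F_t]=\int_0^t\sigma_v\,dW,
\]
where $\sigma_v(t)$ is $\mathcal G_v$-measurable and vanishes on $(j-1,j]$ for $j\notin B(v)$. Write $[m_v]_t=\int_0^t\sigma_v^2$, and define
\[
\rho_v(t)=\E\Bigl[\frac1{d_v}\sum_{u\sim v}\sigma_u(t)^2\Bigm|\mathcal G_v\Bigr],\qquad S_v(t)=\int_0^t\rho_v,\qquad\Gamma_v=\E\int_0^k|\sigma_v|\sqrt{\rho_v}\,dt.
\]
The process $\rho_v$ is obtained by integrating out the pieces outside $B(v)$, so it is progressively measurable. We call $S_v$ the \emph{clock} of $v$. Put also
\[
q_v(t)=\E\,m_v(t)^2,\qquad s_v(t)=\E\,S_v(t)=\frac1{d_v}\sum_{u\sim v}q_u(t).
\]
Both functions are continuous and nondecreasing, and run from $0$ to $1$.

We have $\Cov(X_u,X_v)=\E\int\sigma_u\sigma_v\,dt$. Apply \eqref{eq:prices} to the vector $\sigma(t)$, and then Jensen's inequality conditionally on $\mathcal G_v$. This yields
\begin{equation}\label{eq:reduction}
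\sum_{uv\in E}|\Cov(X_u,X_v)|\le\sum_v\sqrt{w_vd_v}\;\Gamma_v .
\end{equation}
The trivial estimate is $\Gamma_v\le1$. We shall improve it to $\Ps$ on average.

\paragraph{Step 4 (The clocks are nearly deterministic).}
Since $|m_v|\le1$, we have $\E[[m_v]_t-[m_v]_\tau\mid\mathcal F_\tau]\le1$ for $\tau\le t$. Hence, for $t'\le t$,
\begin{equation}\label{eq:energy}
\E\bigl([m_v]_t-[m_v]_{t'}\bigr)^2=2\,\E\int_{t'}^t\bigl([m_v]_t-[m_v]_\tau\bigr)\,d[m_v]_\tau\le2\bigl(q_v(t)-q_v(t')\bigr).
\end{equation}
In particular $[m_v]_t$ and $S_v(t)$ have second moments at most $2$.

\begin{lemma}\label{lem:clock}
Let $e_v=\bigl\|\sup_t|S_v(t)-s_v(t)|\bigr\|_2$. Then $\Av(e_v)\le C\alpha^{1/18}$.
\end{lemma}

\begin{proof}
Fix an integer $L\ge1$. Choose times $0=\tau_{v,0}<\dots<\tau_{v,L}=k$ with $s_v(\tau_{v,l})=l/L$. For $0\le l\le L^6$ let $t'_{v,l}$ be the first time at which $q_v=l/L^6$. Let $\mathfrak F_v$ consist of all the variables $S_v(\tau_{v,l})$ and $[m_v]_{t'_{v,l}}$. They are $\mathcal G_v$-measurable, and their variances sum to at most $4L^6$.

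Let $\tau=\tau_{v,l}$. Since $S_v(\tau)$ is the conditional expectation of $d_v^{-1}\sum_{u\sim v}[m_u]_\tau$ given $\mathcal G_v$,
\[
\Var S_v(\tau)=\frac1{d_v}\sum_{u\sim v}\Cov\bigl(S_v(\tau),[m_u]_\tau\bigr).
\]
By \eqref{eq:energy}, $[m_u]_\tau$ is within $\sqrt2L^{-3}$ in $L^2$ of a member of $\mathfrak F_u$. Therefore
\[
\Var S_v(\tau)\le2L^{-3}+\frac1{d_v}\sum_{u\sim v}\kappa_{uv}.
\]
By monotonicity, $\sup_t|S_v-s_v|\le1/L+\max_{1\le l\le L}|S_v(\tau_{v,l})-l/L|$. Lemma~\ref{lem:cov} now gives
\[
\Av(e_v^2)\le2L^{-2}+2L\bigl(2L^{-3}+4L^6\sqrt{2\alpha}\bigr).
\]
Take $L=\lceil\alpha^{-1/18}\rceil$.
\end{proof}

\paragraph{Step 5 (A bound for one player).}
We use a smoothed form of \eqref{eq:parisi} that has no fixed terminal time. Fix $c>0$ and an integer $n\ge1$, and put
\[
\beta=cn,\qquad f(x)=\beta^{-1}\log(2\cosh\beta x).
\]
Then $|x|\le f(x)\le|x|+\beta^{-1}\log2$ and $f''+\beta f'^2=\beta$. For $Q\in[0,\infty)^n$ let $\gamma_Q(s)=c\cdot\#\{i:Q_i\le s\}$. Let $\Psi=\Psi_Q$ be the solution on $[0,\infty)\times\R$ of
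\begin{equation}\label{eq:Psi}
\partial_s\Psi+\tfrac12\bigl(\partial_{xx}\Psi+\gamma_Q(s)(\partial_x\Psi)^2\bigr)=\tfrac\beta2,\qquad\Psi(s,\cdot)=f\ \text{ for }s\ge\max_iQ_i .
\end{equation}
It is given by the Cole--Hopf formula. If $\gamma_Q$ has the constant value $\gamma$ on $[s,s')$, and $\zeta$ is a standard Gaussian variable, then
\begin{equation}\label{eq:CH}
\Psi(s,x)=\frac1\gamma\log\E\exp\Bigl(\gamma\Psi\bigl(s',x+\sqrt{s'-s}\,\zeta\bigr)\Bigr)-\frac\beta2(s'-s),
\end{equation}
where the first term is an ordinary expectation if $\gamma=0$. Thus $\Psi$ is continuous, and smooth on each strip where $\gamma_Q$ is constant. It is even and convex in $x$, $|\partial_x\Psi|\le1$, and its higher derivatives in $x$ are bounded. Jensen's inequality in \eqref{eq:CH} gives
\begin{equation}\label{eq:above}
|x|\le\Psi(s,x)+\tfrac\beta2\bigl(\max_iQ_i-s\bigr)_+ .
\end{equation}
Write $\psi(Q)=\Psi_Q(0,0)$ and $\mathcal C=\{Q:0\le Q_1\le\dots\le Q_n\}$. The following fact is proved in Section~\ref{sec:tangent}.

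\begin{proposition}\label{prop:tangent}
For every $\eta>0$ there are $c$, $n$ and $p\in\mathcal C\cap[0,1]^n$ such that
\begin{align}
\psi(p)+\frac\beta4+\frac c4\sum_ip_i^2&\le\Ps+\eta,\label{eq:value}\\
\psi(Q)&\le\psi(p)-\frac c2\sum_ip_i(Q_i-p_i)\qquad\text{for all }Q\in\mathcal C.\label{eq:tangent}
\end{align}
\end{proposition}

Fix $\eta$ and such $c,n,p$. They do not depend on the graph or on the profile. Define
\[
A=\psi(p)+\frac c2\sum_ip_i^2,\qquad A_v=\frac c2\sum_i\Bigl(1-p_i-\int_0^k(q_v-p_i)_+\,ds_v\Bigr).
\]

\begin{lemma}\label{lem:player}
For every player $v$ and every $\lambda>0$,
\[
\sqrt\lambda\,\Gamma_v\le A+\lambda(A_v+3\beta e_v).
\]
\end{lemma}

\begin{proof}
We drop the index $v$. Let $t_i$ be the first time at which $q=p_i$, and put $Q_i=\lambda s(t_i)$. Then $Q\in\mathcal C$. Write $\Psi=\Psi_Q$ and $\gamma_t=\gamma_Q(\lambda S(t))$. With the convention $\operatorname{sign}0=1$, define
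\[
y_t=\int_0^t\operatorname{sign}(\sigma)\sqrt{\lambda\rho}\,dW+\lambda\int_0^t\gamma\,m\,dS .
\]
The martingale part of $y$ has quadratic variation $\lambda S$. By It\^o's isometry and $\E[X\mid\mathcal F_t]=m(t)$,
\[
\E[Xy_k]=\sqrt\lambda\,\Gamma+\lambda\,\E\int_0^k\gamma\,m^2\,dS .
\]
By It\^o's formula and \eqref{eq:Psi}, the drift of $\Psi(\lambda S(t),y_t)$ is
\[
\Bigl(\frac\beta2-\frac\gamma2(\partial_x\Psi)^2+\gamma m\,\partial_x\Psi\Bigr)\lambda\,dS\le\frac\lambda2\bigl(\beta+\gamma m^2\bigr)\,dS .
\]
Its martingale part is square integrable, since $|\partial_x\Psi|\le1$. We combine these two computations with $Xy_k\le|y_k|$ and \eqref{eq:above}, and obtain
\begin{equation}\label{eq:control}
\sqrt\lambda\,\Gamma\le\psi(Q)+\frac{\lambda\beta}2\,\E\max\{S(k),s(t_n)\}-\frac{\lambda c}2\sum_i\E\int_0^k\mathbf 1_{\{S\ge s(t_i)\}}\,m^2\,dS .
\end{equation}

Next we replace $S$ by $s$. The expected maximum in \eqref{eq:control} is at most $1+e$. Also
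\[
\int_0^k\mathbf 1_{\{S\ge s(t_i)\}}\,m^2\,dS\ge\int_{t_i}^km^2\,dS-|S(t_i)-s(t_i)| .
\]
Put $D=S-s$. Integration by parts gives
\[
\E\int_{t_i}^km^2\,dD=\E\bigl[m(k)^2D(k)-m(t_i)^2D(t_i)\bigr]-\E\int_{t_i}^kD\,d[m].
\]
Here the stochastic integral $\int Dm\,dm$ has mean zero because $\sup|D|\cdot[m]_k^{1/2}$ is integrable. By \eqref{eq:energy}, the right side is at most $(2+\sqrt2)e$ in absolute value. Hence the $i$th expectation in the sum in \eqref{eq:control} is at least $\int_{t_i}^kq\,ds-5e$, and
\[
\sqrt\lambda\,\Gamma\le\psi(Q)+\frac{\lambda c}2\sum_i\Bigl(1-\int_{t_i}^kq\,ds\Bigr)+3\lambda\beta e .
\]
By \eqref{eq:tangent}, $\psi(Q)\le A-\frac{\lambda c}2\sum_ip_is(t_i)$. Finally, the choice of $t_i$ gives
\[
p_is(t_i)+\int_{t_i}^kq\,ds=\int_0^k\max\{q,p_i\}\,ds=p_i+\int_0^k(q-p_i)_+\,ds,
\]
and the lemma follows.
\end{proof}

\paragraph{Step 6 (Summing over the players).}
For an edge $uv$ and a number $z\in[0,1]$,
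\[
\int_0^k(q_v-z)_+\,dq_u+\int_0^k(q_u-z)_+\,dq_v\ge\int_0^kd\bigl((q_u-z)_+(q_v-z)_+\bigr)=(1-z)^2 .
\]
Since $s_v$ is the mean of $q_u$ over the neighbors of $v$, it follows that $\Av\bigl(\int(q_v-z)_+\,ds_v\bigr)\ge\frac12(1-z)^2$. Thus $\Av(A_v)\le\frac c4\sum_i(1-p_i^2)$, and \eqref{eq:value} gives
\begin{equation}\label{eq:sum}
A+\Av(A_v)\le\psi(p)+\frac\beta4+\frac c4\sum_ip_i^2\le\Ps+\eta .
\end{equation}
Let $\theta=\sqrt{\alpha/2}$, and apply Lemma~\ref{lem:player} with $\lambda=\theta^2d_v/w_v$. After multiplication by $w_v/\theta$ it reads
\[
\sqrt{w_vd_v}\;\Gamma_v\le\frac{w_v}\theta A+\theta d_v(A_v+3\beta e_v).
\]
Sum over $v$, and use \eqref{eq:reduction}, \eqref{eq:sum} and Lemma~\ref{lem:clock}. Since $\alpha/\theta=2\theta=\sqrt{2\alpha}$,
\[
\frac1{|E|}\sum_{uv\in E}|\Cov(X_u,X_v)|\le\sqrt{2\alpha}\,\bigl(\Ps+\eta+C\beta\alpha^{1/18}\bigr).
\]
The number $\beta$ depends only on $\eta$, so the last term is at most $\eta$ when $\alpha<\alpha_0(\eta)$. Letting $\alpha$ decrease to $1-\Ilead(G,\Sk)$ proves the theorem, with $2\eta$ in place of $\eta$.\hfill$\blacksquare$

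\section{Proof of Proposition~\ref{prop:tangent}}\label{sec:tangent}

Write $M=\partial_x\Psi_Q$. This function is odd and nondecreasing in $x$, and satisfies
\[
\partial_sM+\tfrac12\partial_{xx}M+\gamma_QM\,\partial_xM=0 .
\]
Let $Y$ be the diffusion with $Y_0=0$, unit variance and drift $\gamma_Q(s)M(s,Y_s)$, and put
\[
\pi_i(Q)=\E\,M(Q_i,Y_{Q_i})^2\in[0,1].
\]
Objects attached to a second vector $\tilde Q$ carry a tilde, and we abbreviate $\gamma=\gamma_Q$. The difference $\chi=\tilde M-M$ vanishes for large $s$ and solves
\begin{equation}\label{eq:diff}
\partial_s\chi+\tfrac12\partial_{xx}\chi+\tilde\gamma\tilde M\,\partial_x\chi+\tilde\gamma(\partial_xM)\chi+(\tilde\gamma-\gamma)M\,\partial_xM=0 .
\end{equation}

\paragraph{Step 1 (The gradient).}
Subtract the two equations \eqref{eq:Psi} and apply the Feynman--Kac formula. This gives
\[
\psi(\tilde Q)-\psi(Q)=\frac12\int_0^\infty(\tilde\gamma-\gamma)(s)\,\E\,M(s,\hat Y_s)^2\,ds,
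\]
where $\hat Y$ starts at $0$ and has drift $\tilde\gamma(M+\tilde M)/2$. As $\tilde Q\to Q$ we have $\tilde\gamma-\gamma\to0$ in $L^1$. Then $\chi\to0$ uniformly by \eqref{eq:diff}, and $\hat Y\to Y$ uniformly on bounded intervals by Gr\"onwall's inequality. Hence $\psi$ is differentiable on the closed orthant $[0,\infty)^n$, with
\begin{equation}\label{eq:grad}
\frac{\partial\psi}{\partial Q_i}=-\frac c2\,\pi_i(Q).
\end{equation}

\paragraph{Step 2 (Concavity on $\mathcal C$).}
We use the following maximum principle. Suppose that a bounded function $g$, odd in $x$, solves
\[
\partial_sg+\tfrac12\partial_{xx}g+a_1\partial_xg+a_0g+F=0
\]
with bounded coefficients. If $F$ and the terminal value of $g$ are nonnegative for $x\ge0$, then $g\ge0$ for $x\ge0$. This is the Feynman--Kac formula for the diffusion stopped at $0$, where $g$ vanishes.

Fix $Q$ in the interior of $\mathcal C$ and an index $i$. For $s\le Q_i$ put
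\[
\phi(s,x)=\E\bigl[M(Q_i,Y_{Q_i})^2\bigm|Y_s=x\bigr].
\]
Then $\phi$ is even in $x$ and solves $\partial_s\phi+\frac12\partial_{xx}\phi+\gamma M\partial_x\phi=0$. The maximum principle applies to $\partial_x\phi$, whose terminal value is $2M\partial_xM$. So $\partial_x\phi\ge0$ for $x\ge0$.

First let $\tilde Q$ be obtained by lowering one coordinate $Q_l$ with $l\ne i$. Then $\tilde\gamma\ge\gamma$, and the maximum principle for \eqref{eq:diff} gives $\tilde M\ge M\ge0$ for $x\ge0$. By It\^o's formula,
\[
\pi_i(\tilde Q)-\pi_i(Q)\ge\E\,M(Q_i,\tilde Y_{Q_i})^2-\phi(0,0)=\E\int_0^{Q_i}\bigl((\tilde\gamma\tilde M-\gamma M)\,\partial_x\phi\bigr)(s,\tilde Y_s)\,ds\ge0,
\]
because both factors in the integrand are odd and nonnegative for $x\ge0$.

Next let $\tilde Q=Q+(\delta,\dots,\delta)$ with $\delta>0$. Then $\tilde\Psi(s+\delta,x)=\Psi(s,x)$ and $\tilde\gamma=0$ on $[0,\delta)$. Hence
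\[
\pi_i(\tilde Q)=\E\,\phi(0,\sqrt\delta\,\zeta)\ge\phi(0,0)=\pi_i(Q).
\]

By \eqref{eq:CH}, $\psi$ is smooth in the interior of $\mathcal C$. By \eqref{eq:grad}, the matrix $H_{il}=\partial\pi_i/\partial Q_l$ is symmetric there. We have just shown that its off-diagonal entries are nonpositive and its row sums are nonnegative. Therefore
\[
\sum_{i,l}H_{il}z_iz_l=\sum_i\Bigl(\sum_lH_{il}\Bigr)z_i^2-\sum_{i<l}H_{il}(z_i-z_l)^2\ge0 .
\]
So $\psi$ is concave in the interior of $\mathcal C$, and by continuity on all of $\mathcal C$.

\paragraph{Step 3 (The choice of $c$, $n$ and $p$).}
Take a nondecreasing step function $\gamma$ with $\mathsf P(\gamma)<\Ps+\eta/2$. By continuity we may assume that its values are multiples of some $c>0$. Choose $n$ so large that $\beta=cn$ is at least $\max\gamma$ and $\beta^{-1}\log2\le\eta/2$. Then $\gamma=\gamma_Q$ on $[0,1)$ for some $Q\in\mathcal C\cap[0,1]^n$, in which the unused coordinates equal $1$.

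On $[0,1]\times\R$, the function $\Psi_Q+\frac\beta2(1-s)$ solves \eqref{eq:parisi} with terminal value $f\le|x|+\eta/2$. Moreover $\frac12\int_0^1s\gamma(s)\,ds=\frac c4\sum_i(1-Q_i^2)$. Hence
\[
\mathcal P(Q):=\psi(Q)+\frac\beta4+\frac c4\sum_iQ_i^2\le\mathsf P(\gamma)+\frac\eta2\le\Ps+\eta .
\]
The function $\mathcal P$ is symmetric on $[0,\infty)^n$, and it tends to infinity with $|Q|$ by \eqref{eq:above}. So it has a minimizer $p$ in the orthant that lies in $\mathcal C$. This point satisfies \eqref{eq:value}.

If $p_i>0$, then \eqref{eq:grad} and minimality give $\pi_i(p)=p_i$. If $p_i=0$, then $\pi_i(p)=M(0,0)^2=0$. Thus $p\in[0,1]^n$ and $\nabla\psi(p)=-\frac c2p$. Now \eqref{eq:tangent} is the tangent inequality for the concave function $\psi$ at $p$.\hfill$\blacksquare$

\section{Proof of Theorem~\ref{thm:dep}}

Let $X$ be $r$-unpredictable. We work in the finite-dimensional space $L^2$ of functions of $X$. For $j\in N$ let $P_j$ be the conditional expectation given the outputs outside $B_r(j)$, and let $D_j=1-P_j$. These are orthogonal projections, and
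\begin{equation}\label{eq:local}
D_vX_v=X_v,\qquad D_jX_v=0\quad\text{if }\dist(j,v)>r .
\end{equation}
For rates $\lambda\in[0,1]^N$ put $\mathcal L=\sum_j\lambda_jD_j$ and $T_t=e^{-t\mathcal L}$. The operator $T_t$ is an average of products of conditional expectations, so it preserves means and pointwise bounds. Define the measure
\[
\mu_F^\lambda(j)=2\lambda_j\int_0^\infty\|D_jT_tF\|_2^2\,dt .
\]
Since $\frac d{dt}\|T_tF\|_2^2=-2\sum_j\lambda_j\|D_jT_tF\|_2^2$, its total mass is at most $\|F\|_2^2$.

\paragraph{Step 1 (Changing the output).}
The next estimate uses a convex auxiliary function, in the manner of Burkholder~\cite{Bur}.

\begin{lemma}\label{lem:output}
If $F,F'$ are signs with $\Prob(F\ne F')=p$, then $\|\mu_F^\lambda-\mu_{F'}^\lambda\|_1\le80\,p\log(e/p)$.
\end{lemma}

\begin{proof}
We may assume $p>0$. Write $F-F'=2(\mathbf 1_{\Omega_+}-\mathbf 1_{\Omega_-})$, where $\Prob(\Omega_\pm)\le p$, and put $z_t=T_t(F+F')/2\in[-1,1]$. Since
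\[
\mu_F^\lambda(j)-\mu_{F'}^\lambda(j)=2\lambda_j\int_0^\infty\langle D_jT_t(F-F'),D_jT_t(F+F')\rangle\,dt,
\]
and $D_j$ annihilates constants, it suffices to prove for $a_t=T_t\mathbf 1_{\Omega_\pm}+p$ that
\begin{equation}\label{eq:bilinear}
\sum_j2\lambda_j\int_0^\infty|\langle D_ja_t,D_jz_t\rangle|\,dt\le10\,p\log(e/p).
\end{equation}
On the domain $a>0$, $|z|\le1$ let $\Phi(a,z)=az^2+5a\log a$. Its Hessian form at $(\dot a,\dot z)$ is
\[
5\dot a^2/a+4z\dot a\dot z+2a\dot z^2\ge(2\sqrt{10}-4)|\dot a\dot z|\ge2|\dot a\dot z| .
\]
So both functions $\Phi(a,z)\pm az$ are convex. For any smooth convex $\Theta$ and any random vector $V$ with values in this domain,
\[
\langle D_jV,\nabla\Theta(V)\rangle=\E\bigl[(V-P_jV)\cdot(\nabla\Theta(V)-\nabla\Theta(P_jV))\bigr]\ge0 .
\]
Applied to $V_t=(a_t,z_t)$ and the two convex functions, this gives
\[
2|\langle D_ja_t,D_jz_t\rangle|\le\langle D_jV_t,\nabla\Phi(V_t)\rangle .
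\]
Multiplied by $\lambda_j$ and summed over $j$, the right side becomes $-\frac d{dt}\E\,\Phi(V_t)$. By Jensen's inequality its integral over $t$ is at most $\E\,\Phi(V_0)-\Phi(\E V_0)$. Since $a_0\le2$ and $p\le\E a_0\le2p$, this is at most $2p+10p\log2+10p\log(1/p)$, which proves \eqref{eq:bilinear}.
\end{proof}

\paragraph{Step 2 (Changing the rates).}

\begin{lemma}\label{lem:rates}
If $\|F\|_2\le1$, $0\le\delta\le1$ and $e^{-\delta}\lambda\le\lambda'\le e^\delta\lambda$, then $\|\mu_F^\lambda-\mu_F^{\lambda'}\|_1\le C\delta$.
\end{lemma}

\begin{proof}
Let $g_t$ and $g'_t$ be the evolutions of $F$ under the two sets of rates, and let $\chi=g-g'$. Write $\mathcal N(g)^2=\int_0^\infty\sum_j\lambda_j\|D_jg_t\|_2^2\,dt$. Then $\mathcal N(g)$ and $\mathcal N(g')$ are at most $2$. We have $|\lambda_j-\lambda'_j|\le2\delta\lambda_j$, $\chi_0=0$ and
\[
\partial_t\chi=-\mathcal L\chi-\sum_j(\lambda_j-\lambda_j')D_jg' .
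\]
Taking the inner product with $\chi$ and integrating in time gives $\mathcal N(\chi)^2\le2\delta\,\mathcal N(g')\mathcal N(\chi)$, so $\mathcal N(\chi)\le4\delta$. By the Cauchy--Schwarz inequality,
\[
\|\mu_F^\lambda-\mu_F^{\lambda'}\|_1\le2\mathcal N(\chi)\bigl(\mathcal N(g)+\mathcal N(g')\bigr)+4\delta\,\mathcal N(g')^2\le C\delta .\qedhere
\]
\end{proof}

\paragraph{Step 3 (Keeping mass near the player).}
Put $\delta_0=4\log(1+b_r)/R$. We may assume $\delta_0\le1/2$, since otherwise the theorem is trivial. Let $\lambda_j^{v,\delta}=e^{-\delta\dist(v,j)}$, with rate zero outside the component of $v$, and define
\[
\bar\mu_v(j)=\Bigl(1-\frac{\dist(v,j)}R\Bigr)_+\cdot\frac1{\delta_0}\int_{\delta_0}^{2\delta_0}\mu_{X_v}^{\lambda^{v,\delta}}(j)\,d\delta .
\]

\begin{lemma}\label{lem:mass}
The measure $\bar\mu_v$ is supported on $B_R(v)$ and has mass at least $1/8$.
\end{lemma}

\begin{proof}
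The support is clear. Let $\mathcal L_\delta$ be the operator with rates $\lambda=\lambda^{v,\delta}$, and put
\[
\nu_\delta(j)=\lambda_j\int_1^\infty\|D_j(s+\mathcal L_\delta)^{-1}X_v\|_2^2\,ds .
\]
The resolvent is the Laplace transform of the semigroup, and the Laplace transform has norm $\sqrt\pi$ on $L^2(0,\infty)$~\cite[Chapter IX]{HLP}. Hence $\nu_\delta\le2\mu_{X_v}^\lambda$. Since $\mathcal L_\delta\ge D_v$ and inversion reverses the order of positive operators, \eqref{eq:local} gives
\[
\sum_j\nu_\delta(j)=1-\langle X_v,(1+\mathcal L_\delta)^{-1}X_v\rangle\ge1-\langle X_v,(1+D_v)^{-1}X_v\rangle=\tfrac12 .
\]
Now consider the potential
\[
\Xi(\delta)=\langle X_v,\log(1+\mathcal L_\delta)X_v\rangle=\int_1^\infty\Bigl(\frac1s-\langle X_v,(s+\mathcal L_\delta)^{-1}X_v\rangle\Bigr)\,ds .
\]
By \eqref{eq:local} we have $\langle X_v,\mathcal L_\delta X_v\rangle\le b_r$. Jensen's inequality for the spectral measure of $X_v$ then gives $0\le\Xi\le\log(1+b_r)$. Differentiating the resolvent, we find
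\[
-\Xi'(\delta)=\sum_j\dist(v,j)\,\nu_\delta(j).
\]
The mean of this sum over $\delta\in[\delta_0,2\delta_0]$ is therefore at most $\log(1+b_r)/\delta_0=R/4$. It follows that $\bar\mu_v$ has mass at least $\frac12(\frac12-\frac14)$.
\end{proof}

\paragraph{Step 4 (Choosing the leaders).}
Let $uv$ be an edge and $p_{uv}=\Prob(X_u\ne X_v)$. The rates $\lambda^{u,\delta}$ and $\lambda^{v,\delta}$ differ by a factor of at most $e^\delta$, and the two cutoffs differ by at most $1/R\le\delta_0$. By Lemmas~\ref{lem:output} and~\ref{lem:rates},
\[
\|\bar\mu_u-\bar\mu_v\|_1\le C\bigl(p_{uv}\log(e/p_{uv})+\delta_0\bigr).
\]
By Lemma~\ref{lem:mass}, the same bound holds with a larger $C$ after both measures are normalized to have mass one.

The grand coupling theorem~\cite{KT,AS} states that any family of probability measures on a finite set can be sampled jointly so that each two samples differ with probability at most the $\ell^1$ distance between their laws. We use the samples as leaders, so that the leader of $v$ lies in $B_R(v)$. The mean of $p_{uv}$ over the edges is $\varepsilon/2$, and $p\log(e/p)$ is concave. Hence the expected fraction of edges whose ends have different leaders is at most $C(\varepsilon\log(2e/\varepsilon)+\delta_0)$, and some realization does at least as well.\hfill$\blacksquare$

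\section{Additional proofs}\label{sec:additional}

\begin{proof}[Proof of Corollary~\ref{cor:girth}]
The followers of a leader lie in a ball of radius $r$, which induces a tree. So in any leader profile the edges whose ends share a leader form a forest, and
\[
1-\Ilead(G,r)\le|N|/|E|=2/d .
\]
Theorem~\ref{thm:main} gives $1-\Ibin(G,r)\le(2\Ps+\eta)/\sqrt d$ for all large $d$, uniformly in $r$.

For the other direction we quote two results. El Alaoui, Montanari and Sellke~\cite{EMS} assume that the minimizer of $\mathsf P$ is strictly increasing on $[0,1)$. Under this assumption they prove that for every $\eta'>0$ there are $r_0$ and $d_0$ with the following property. For each $d\ge d_0$ there is an anonymous rule of radius $r_0$, with unbiased sign outputs, that achieves
\[
\frac1{|N|}\sum_{uv\in E}X_uX_v\ge(\Ps-\eta')\sqrt{d-1}
\]
with probability tending to one as $|N|\to\infty$, on $d$-regular graphs whose balls of radius $r_0+1$ are trees. Chen~\cite{Chen} proves that the Stieltjes measure of the minimizer has support $[0,1)$, which is this assumption.

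The expected edge correlation of the rule is the same on all such graphs, so it is at least $2(\Ps-\eta')\sqrt{d-1}/d$. The rule is a binary profile of radius $r$ for every $r\ge r_0$. Taking $\eta'$ small and $d$ large gives $1-\Ibin(G,r)\ge(2\Ps-\eta)/\sqrt d$.

On these graphs $\sqrt{2(1-\Ilead(G,r))}\le2/\sqrt d$, which tends to zero. So the ratio of $1-\Ibin(G,r)$ to this quantity is at least $\Ps-\eta/2$, which proves the last assertion.
\end{proof}

\begin{thebibliography}{99}
\small
\bibitem{AS} O. Angel and Y. Spinka. Pairwise optimal coupling of multiple random variables. arXiv preprint, 2019.
\bibitem{AC} A. Auffinger and W.-K. Chen. Parisi formula for the ground state energy in the mixed $p$-spin model. \emph{Ann. Probab.} 45, 2017.
\bibitem{Bur} D. L. Burkholder. Boundary value problems and sharp inequalities for martingale transforms. \emph{Ann. Probab.} 12, 1984.
\bibitem{Chen} H.-B. Chen. FRSB in the SK spin glass: convergence to full-interval support at zero temperature. arXiv:2607.18032, 2026.
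\bibitem{CIM} H.-B. Chen, V. Issa and J.-C. Mourrat. Free energy of non-convex multi-species spin glasses with centered Ising spins. arXiv preprint, 2025.
\bibitem{CHV} E. Cs\'oka, V. Harangi and B. Vir\'ag. Entropy and expansion. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 56, 2020.
\bibitem{DMS} A. Dembo, A. Montanari and S. Sen. Extremal cuts of sparse random graphs. \emph{Ann. Probab.} 45, 2017.
\bibitem{EMS21} A. El Alaoui, A. Montanari and M. Sellke. Optimization of mean-field spin glasses. \emph{Ann. Probab.} 49, 2021.
\bibitem{EMS} A. El Alaoui, A. Montanari and M. Sellke. Local algorithms for maximum cut and minimum bisection on locally treelike regular graphs of large degree. \emph{Random Structures Algorithms} 63, 2023. arXiv:2111.06813.
\bibitem{GKM} C. Gavoille, A. Kosowski and M. Markiewicz. What can be observed locally? Round-based models for quantum distributed computing. \emph{DISC}, 2009.
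\bibitem{HLP} G. H. Hardy, J. E. Littlewood and G. P\'olya. \emph{Inequalities}. Cambridge University Press, second edition, 1952.
\bibitem{HL} A. E. Holroyd and T. M. Liggett. Finitely dependent coloring. \emph{Forum Math. Pi} 4, 2016.
\bibitem{HS} B. Huang and M. Sellke. Tight Lipschitz hardness for optimizing mean field spin glasses. \emph{FOCS}, 2022.
\bibitem{HRT} T. Hutchcroft, O. Rospuskova and O. Tamuz. Local coordination and the geometry of social networks. arXiv:2602.12571, 2026.
\bibitem{JT} A. Jagannath and I. Tobasco. A dynamic programming approach to the Parisi functional. \emph{Proc. Amer. Math. Soc.} 144, 2016.
\bibitem{KT} J. Kleinberg and \'E. Tardos. Approximation algorithms for classification problems with pairwise relationships: metric labeling and Markov random fields. \emph{J. ACM} 49, 2002.
\bibitem{LA} C. T. Li and V. Anantharam. A unified framework for one-shot achievability via the Poisson matching lemma. \emph{IEEE Trans. Inform. Theory} 67, 2021.
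\bibitem{Lyons} R. Lyons. Factors of IID on trees. \emph{Combin. Probab. Comput.} 26, 2017.
\bibitem{Pan} D. Panchenko. A question about the Parisi functional. \emph{Electron. Commun. Probab.} 10, 2005.
\bibitem{PK} R. Peretz and D. Kraizberg. Entropy bounds for local coordination and graph amenability. arXiv:2606.01963, 2026.
\end{thebibliography}

\end{document}
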